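# A Testable Determination of the Cosmological Constant by Primordial Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaw and Barrow proposed that the cosmological constant (CC), Λ, is fixed by making the action of the observer's causal past stationary. Their treatment requires a spatial curvature $\Omega_{k0}=-0.0056$, which now lies 7σ from the measured value. We show that the primordial curvature fluctuations, which they neglected, can fix Λ in a flat universe. With surface terms defined by the proper time of the matter, we find an exact expression for the action of irrotational dust without any symmetry. From it we derive the Λ equation to first order in the fluctuations. This equation contains no QCD parameter, and for a scale-invariant Gaussian spectrum it has a solution with probability one. The fluctuations also decohere different values of Λ and give them a calculable, normalizable distribution. For $\Lambda\ge0$ and a locally constant weighting in the partition function, the observed value lies between the 23rd and 39th percentiles, with no anthropic selection. The curvature is confined by a Gaussian factor of width $(1.5\pm0.2)\times10^{-4}$ centred on zero. This agrees with present data at the 2σ level and would be refuted by a detection of curvature at the level of $10^{-3}$.

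## I. Introduction

The CC that appears in Einstein's equations is the sum of a bare term and the vacuum energy of matter, $\Lambda=\lambda+8\pi G\rho_{\rm vac}$. Its measured value is some 60 to 120 orders of magnitude below the expected size of the second term [1]. This is the *cosmological constant problem*. The time scale $t_\Lambda=\Lambda^{-1/2}$ is also close to the age of the universe, $t_U$. This is the *coincidence problem*.

The anthropic approach bounds Λ by requiring that galaxies form [2], but favours values above the observed one. Bousso, Freivogel, Leichenauer and Rosenhaus [3] obtained $t_\Lambda\sim t_U$ without that requirement. They assumed a flat prior on positive Λ and counted observers in a causal patch of an eternally inflating multiverse. Their measure leaves a broad range of curvatures open. Other approaches impose global constraints on the action [4–6].

Shaw and Barrow [7, 8] introduced a constraint that is causal and can be tested. They summed over λ in the partition function and restricted the action to the observer's past. In a Friedmann universe the resulting equation balances the spatial curvature against the Lagrangian of baryons. It gives $\Omega_{k0}=-0.0056(2\zeta_b)$, where they estimated $\zeta_b\approx1/2$ from a bag model. They obtained a distribution for Λ from an assumed distribution of inflationary e-folds, combined with anthropic selection.

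That prediction has failed. Microwave background, lensing and baryon acoustic oscillation data now give [9]

$$\Omega_{k0}=0.0021\pm0.0011. \tag{1}$$

The discrepancy is 7σ. It remains above 5σ if $\zeta_b$ is lowered by the 30% allowed in Ref. [7].

In this paper we show that the mechanism needs neither background curvature nor a baryonic term. With a natural choice of surface terms, the action of every flat Friedmann dust universe vanishes. The leading contribution then comes from the primordial fluctuations, which were dropped in Ref. [7]. Their statistics are measured, so they can replace the unknown distribution of e-folds. We obtain a Λ equation for inhomogeneous universes, a proof that it has solutions, a distribution for Λ that needs no anthropic cut-off, and a curvature prediction consistent with Eq. (1).

We state the proposal and evaluate the action exactly in §II. In §III we apply it to a perturbed universe. In §IV we discuss what is assumed and what remains open. Two appendices contain the estimates. All numerical constants are values of explicit series or one-dimensional integrals, evaluated by hand and rounded outwards in inequalities. We use signature $(-+++)$, $c=\hbar=1$ and $\kappa=8\pi G$.

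## II. A Proposal for Fixing Λ in a Flat Universe

*Preliminaries:* We describe matter as irrotational dust of density ρ and velocity $U_\mu=-\nabla_\mu t$, where $t$ is proper time since the big bang. In comoving coordinates,

$$ds^2=-dt^2+\gamma_{ij}dx^idx^j,\qquad K_{ij}=\tfrac12\dot\gamma_{ij}=\tfrac13K\gamma_{ij}+\sigma_{ij}.$$

Let $\mathcal M$ be the causal past of the observer. The light cone meets each slice of constant $t$ in a surface with area element $dA$ and outward unit normal $l^i$. Its generators, parametrized by $t$, have tangent $n=U-l$. Their inaffinity ν is defined by $n^\alpha\nabla_\alpha n^\mu=\nu n^\mu$. Contracting with $U_\mu$ gives $\nu=K_{ij}l^il^j$.

We take the action to be

$$I_{\rm tot}=\int_{\mathcal M}\!\sqrt{-g}\,d^4x\left[\frac{R-2\Lambda}{2\kappa}-\frac\rho2\left(\nabla_\mu t\nabla^\mu t+1\right)\right]-\frac1\kappa\int\! dt\oint\nu\,dA. \tag{2}$$

The matter term is the irrotational Brown–Kuchař action [10]. The last term is the standard surface term for a null boundary [7, 11]. We omit the part of it containing the expansion of the cone. In the absence of caustics that part integrates to the difference of the areas at the two ends, and both vanish. Terms on the initial surface do not depend on Λ.

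*The Proposal:* The first two points are taken from Ref. [7]. The last two are specific to this paper.

- The partition function includes a sum over λ, and hence over Λ. The vacuum energy only shifts the summation variable.
- The action is that of $\mathcal M$. As Λ varies we hold fixed the initial data, the observer's world line, and the rest mass $M$ contained in $\mathcal M$. In a Friedmann universe this fixes the conformal time of observation.
- The surface terms are those of Eq. (2). The generators are parametrized by the proper time of the matter, and there is no matter surface term.
- The initial data include Gaussian primordial fluctuations, and probabilities are obtained by averaging squared amplitudes over them.

The third point needs comment. The null surface term depends on the parametrization [11]. Ours agrees with that of Ref. [7] in a flat Friedmann universe, but differs from it when there is curvature. Ours is defined covariantly in an inhomogeneous universe.

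For the matter, adding $\zeta\int\sqrt{-g}\,\nabla_\mu(\rho\,t\nabla^\mu t)\,d^4x$ to Eq. (2) changes no local equation. It does change the on-shell Lagrangian from $0$ to $-\zeta\rho$. This freedom in fluid actions is well known [12]. For a cosmological fluid, $\zeta_b$ is therefore equivalent to a choice of surface term. We set it to zero, so baryons are treated as dark matter was in Ref. [7].

### A. Partition Function and Field Equation for Λ

Let $I_{\rm class}(\Lambda)$ be the action evaluated on the solution with the given initial data. As in Ref. [7], the semiclassical partition function and its stationary-phase condition are

$$Z=\int d\Lambda\,\mu(\Lambda)\,e^{iI_{\rm class}(\Lambda)},\qquad \frac{dI_{\rm class}}{d\Lambda}=0. \tag{3}$$

The weight μ does not enter the field equation. When we compute probabilities for Λ we take μ, including any fluctuation determinant, to be constant over the relevant range of about $10^{-121}$ in Planck units. This is the usual flat-prior assumption [2, 3]. We also condition on $\Lambda\ge0$, as was done in the distributions of Refs. [3, 7].

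### B. The Classical Action

On shell, the matter term in Eq. (2) vanishes and $R=4\Lambda+\kappa\rho$. The Raychaudhuri equation and the Hamiltonian constraint are

$$\dot K+K_{ij}K^{ij}=\Lambda-\tfrac12\kappa\rho,\qquad K^2-K_{ij}K^{ij}=2\Lambda+2\kappa\rho-R^{(3)}.$$

Their sum gives

$$\nabla_\mu(KU^\mu)=\dot K+K^2=3\left(\Lambda+\tfrac12\kappa\rho\right)-R^{(3)}. \tag{4}$$

We integrate Eq. (4) over $\mathcal M$. The flux through the initial surface vanishes, because $\sqrt\gamma K\propto t$ for growing-mode dust solutions. The flux through the cone is $\int dt\oint K\,dA$. Since $\nu=K/3+\sigma_{ij}l^il^j$, the trace part of the surface term cancels the bulk term $\Lambda+\kappa\rho/2$. What remains is

$$\boxed{\ \kappa I_{\rm class}=\frac13\int_{\mathcal M}\sqrt{-g}\,R^{(3)}\,d^4x-\int dt\oint\sigma_{ij}l^il^j\,dA.\ } \tag{5}$$

Equation (5) uses no symmetry and no expansion. It holds as long as the dust flow is regular in $\mathcal M$. Both integrands vanish in a flat Friedmann universe, whatever the values of Λ and $M$.

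## III. Application to Cosmology

### A. Λ in a Perturbed Universe

We use conformal time η and choose comoving units with $\kappa\rho a^3=12$. The flat background obeys

$$(da/d\eta)^2=4a+\tfrac13\Lambda a^4. \tag{6}$$

An observer at $\eta_0$ has $GM=2\eta_0^3$. For $\Lambda>0$ the scale factor diverges at a finite time $\eta_\infty$. Integrating Eq. (6) gives

$$\tfrac13\Lambda\eta_\infty^6=c_*\equiv B(\tfrac16,\tfrac13)^6/11664=30.401,$$

where $B$ is the beta function. We define

$$y=\left(\frac{\eta_0}{\eta_\infty}\right)^6=\frac{\Lambda}{\Lambda_M},\qquad \Lambda_M=\frac{12c_*}{(GM)^2}. \tag{7}$$

Thus $0\le y<1$, and varying Λ at fixed $M$ means varying $y$. Changing the integration variable in Eq. (6) from $a$ to $\Omega_\Lambda$ gives

$$y^{1/6}=\frac{1}{B(\frac16,\frac13)}\int_0^{\Omega_{\Lambda0}}u^{-5/6}(1-u)^{-2/3}du. \tag{8}$$

The values $\Omega_{\Lambda0}=0.1,\ 0.7,\ 0.9$ correspond to $y=0.014,\ 0.169,\ 0.329$. We take $\Omega_{\Lambda0}=0.7$ as the observed value. For it, $a_0H_0\eta_0=3.305$.

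#### 1. Evaluation of $I_{\rm class}$

A growing scalar perturbation has the form

$$\gamma_{ij}=a^2\left[(1+2\mathcal R)\delta_{ij}+2D(t)\,\partial_i\partial_j\mathcal R\right].$$

The momentum constraint makes $\mathcal R(\mathbf x)$ independent of time. It is the initial datum, and so is independent of Λ.

The term containing $D$ is a change of spatial coordinates on each slice. Hence

$$R^{(3)}_{ij}=-\partial_i\partial_j\mathcal R-\delta_{ij}\nabla^2\mathcal R,\qquad R^{(3)}=-4a^{-2}\nabla^2\mathcal R.$$

The shear is $\sigma^i{}_j=\dot D\,(\partial_i\partial_j-\frac13\delta_{ij}\nabla^2)\mathcal R$. The trace-free Einstein equation sets $\dot\sigma^i{}_j+K\sigma^i{}_j$ equal to minus the trace-free part of $R^{(3)i}{}_j$. This gives

$$a^3\dot D=\int_0^\eta a^2(\eta_1)\,d\eta_1. \tag{9}$$

Both integrands in Eq. (5) are already of first order. We may therefore integrate over the unperturbed region $r<\eta_0-\eta$, and the displacement of the cone does not contribute. Transverse-traceless modes also drop out, since they have $R^{(3)}=0$ and no monopole in $\sigma_{ij}l^il^j$.

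Let $\bar{\mathcal R}(r)$ be the mean of $\mathcal R$ on the sphere of radius $r$ about the observer, and let primes denote $d/dr$. Then

$$\frac13\int_{\mathcal M}\sqrt{-g}\,R^{(3)}d^4x=-\frac{16\pi}{3}\int_0^{\eta_0}a^2d\eta\int_0^{\eta_0-\eta}\left(r^2\bar{\mathcal R}''+2r\bar{\mathcal R}'\right)dr,$$

$$\begin{aligned}\int dt\oint\sigma_{ij}l^il^jdA&=\frac{8\pi}3\int_0^{\eta_0}a^3\dot D\left[r^2\bar{\mathcal R}''-r\bar{\mathcal R}'\right]_{r=\eta_0-\eta}d\eta\\&=\frac{8\pi}3\int_0^{\eta_0}a^2d\eta\int_0^{\eta_0-\eta}\left(r^2\bar{\mathcal R}''-r\bar{\mathcal R}'\right)dr.\end{aligned}$$

In the last step we used Eq. (9) and exchanged the order of integration. Subtracting gives

$$I_{\rm class}=\frac1G\int_0^{\eta_0}a^2(\eta)\,q(\eta_0-\eta)\,d\eta,\qquad q(r)=-\int_0^r r_1\left(r_1\bar{\mathcal R}'\right)'dr_1. \tag{10}$$

A small background curvature $k$ corresponds to $\mathcal R=-kr^2/4$. It adds $kr^3/3$ to $q$, as also follows directly from Eq. (5). From now on $q$ denotes the fluctuating part alone.

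#### 2. Λ Equation

In Eq. (10) only $a$ depends on Λ. We put $s=1-\eta/\eta_0$. Appendix A shows that $\partial_ya^2=(c_*/14)\,\eta_0^4\,w_y(s)$, where

$$w_y(s)=\sum_{n\ge0}g_ny^n(1-s)^{6n+10},\qquad g_n=\gamma_n\frac{(n+1)(6n+11)}{11}, \tag{11}$$

with $\gamma_0=1$ and $|\gamma_n-1|<0.007$. The field equation (3) becomes

$$\boxed{\ \frac{1}{\mathcal N}\frac{dI_{\rm class}}{dy}=\hat k\,m(y)+X(y)=0,\ } \tag{12}$$

where

$$\hat k=k\eta_0^2,\qquad m(y)=\frac13\int_0^1w_y\,s^3ds,\qquad X(y)=\int_0^1w_y(s)\frac{q(\eta_0s)}{\eta_0}ds.$$

The prefactor is $\mathcal N=c_*GM^2/56$, which is about $10^{123}$ today.

Without fluctuations, Eq. (12) would force $k=0$ and leave Λ undetermined. With them, it determines Λ in a flat universe through the zeros of $X$. These zeros are unchanged if $\mathcal R$ is rescaled, so the smallness of the fluctuations does not make Λ small compared with $t_U^{-2}$.

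#### 3. Existence of Solutions

We take $\mathcal R$ to be Gaussian, with a scale-invariant dimensionless power spectrum $A$. Then $X(y)$ is a Gaussian process of zero mean. Its root-mean-square value $S(y)$ is found in Appendix B to be

$$S(y)=S_0\,F(y)\,\varrho(y),\qquad S_0=\frac{0.339}{132}\sqrt A,\qquad 0.27\le\varrho\le1. \tag{13}$$

Here $F$ is increasing, $F(0)=\varrho(0)=1$, and $F\ge1/(1-y)$. Moreover, $F$ lies within 0.7% of

$$F_0(y)=\frac2{1-y}+\frac{2\,[y+\ln(1-y)]}{y^2}. \tag{14}$$

Sharper lower bounds on ϱ are listed in Table I.

| Range of $y$ | Upper bound on $V$ | Lower bound on ϱ | $\int dy/F_0$ |
|---|---|---|---|
| 0 to 0.169 | 0.18 | 0.84 | 0.1504 |
| 0.169 to 0.329 | 0.31 | 0.76 | 0.1098 |
| 0.329 to 0.5 | 0.50 | 0.67 | 0.0852 |
| 0.5 to 0.75 | 1.00 | 0.52 | 0.0717 |
| 0.75 to 1 | 3.41 | 0.27 | 0.0202 |

*Table I. Inputs to the probability bounds. The variance $V$ is defined in Appendix B. The range $0<y<0.014$ contributes 0.0139 to the first integral.*

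Appendix B also shows that $X$ is almost surely continuous on $[0,1)$. For each fixed $y$, the correlation coefficient of $X(y)$ and $X(y')$ tends to zero as $y'\to1$.

For any $J$ we can therefore choose $y_1<\dots<y_J$ with arbitrarily small mutual correlations. The probability that the Gaussian variables $X(y_i)$ all have the same sign is then arbitrarily close to $2^{1-J}$. Letting $J\to\infty$ shows that $X$ almost surely takes both signs. Hence **for $k=0$, Eq. (12) has a solution with $\Lambda>0$ with probability one.** In Ref. [7], by contrast, a solution required the curvature to lie in a narrow positive range.

### B. The Probability of a History

Equation (12) may have several solutions. We now show that they do not interfere, and we find their weights. Decoherence of the vacuum energy by perturbations was studied in a different model by Kiefer, Queisser and Starobinsky [13].

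For a closed interval $\mathcal B\subset[0,1)$, let $Z_{\mathcal B}=\int_{\mathcal B}e^{iI_{\rm class}}dy$. The decoherence functional [14] is $\mathcal D(\mathcal B,\mathcal B')=\langle Z_{\mathcal B}Z^*_{\mathcal B'}\rangle$, where the average is over $\mathcal R$. We put $u=\mathcal N(y-y')$. The Gaussian average is

$$\left\langle e^{i[I_{\rm class}(y)-I_{\rm class}(y')]}\right\rangle=\exp\left(iu\hat k\,\bar m-\tfrac12u^2\bar S^2\right).$$

Here $\bar m$ is the mean of $m$ over $[y',y]$, and $\bar S^2$ is the variance of the mean of $X$ over the same interval.

The function $\bar S$ is continuous and equals $S$ when $y=y'$. It is strictly positive, by Eq. (B1), because the averaged window is non-zero. It is therefore bounded away from zero on $\mathcal B\times\mathcal B'$. Dominated convergence in $u$ gives

$$\lim_{\mathcal N\to\infty}\mathcal N\,\mathcal D(\mathcal B,\mathcal B')=\sqrt{2\pi}\int_{\mathcal B\cap\mathcal B'}\frac{dy}{S(y)}\exp\left[-\frac{\hat k^2m^2(y)}{2S^2(y)}\right]. \tag{15}$$

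Disjoint ranges of Λ decohere, and their weights add. The coherence width is $\Delta y\sim1/(\mathcal NS)\sim10^{-116}$, so the limit is an excellent approximation. The weight in Eq. (15) is proportional to the probability density for Eq. (12) to hold at $y$.

If the initial curvature has a distribution $f(\hat k)$, the joint distribution for an observer with given $M$ is

$$dP\propto f(\hat k)\,\frac1{S(y)}\exp\left[-\frac{\hat k^2m^2(y)}{2S^2(y)}\right]d\hat k\,dy. \tag{16}$$

### C. A Prediction for the Spatial Curvature

Once Λ has been measured, Eq. (16) multiplies $f$ by a Gaussian centred on $k=0$. Since $\Omega_{k0}=-\hat k/(a_0H_0\eta_0)^2$, its width is

$$\sigma_\Omega=\frac{S(y)}{m(y)\,(a_0H_0\eta_0)^2}.$$

From Eq. (11), $m(0)=1/12012$ and

$$\frac{m(y)}{m(0)}=\sum_{n\ge0}\frac{182\,b_n\,y^n}{(6n+13)(6n+14)},\qquad b_n=\frac{2(n+1)}{n+2}\,\gamma_n. \tag{17}$$

At $y=0.169$ we have $m/m(0)=1.12$, $F=1.28$ and $0.84\le\varrho\le1$. It follows that

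$$2.7\sqrt A<\sigma_\Omega<3.3\sqrt A. \tag{18}$$

The Planck spectrum [15], extrapolated to wavenumbers of $10^{-3}\,{\rm Mpc}^{-1}$, gives $A\approx2.4\times10^{-9}$. Thus $\sigma_\Omega=(1.5\pm0.2)\times10^{-4}$.

Suppose that $f$ does not increase as $k$ moves away from zero in either direction. This includes exact flatness, a uniform distribution, and a point mass at zero with a decreasing tail. The posterior tail of $|k|$ is then no heavier than that of the Gaussian, and so

$$\boxed{\ |\Omega_{k0}|<5\times10^{-4}\quad\text{with probability above }99.7\%.\ } \tag{19}$$

This result does not involve μ. Because $S^2$ is a positive linear functional of the spectrum, it also holds for any spectrum that nowhere exceeds $A$. The measured curvature differs from the background value by a cosmic variance of order $10^{-5}$ [16], which is small compared with this bound.

Equation (19) is consistent with Eq. (1), whose central value is 1.9σ from zero. If that central value is confirmed with smaller errors, the proposal is excluded.

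### D. What is a Natural Value of Λ?

#### 1. The Flat Universe

For $k=0$, Eq. (16) reduces to

$$dP=\frac{dy/S(y)}{\int_0^1dy_1/S(y_1)}. \tag{20}$$

This is normalizable by Eq. (13). It is independent of both $A$ and $M$, so it contains no adjustable parameter.

Let $J_i$ be the integral in row $i$ of Table I, and let $\varrho_i$ be the bound in that row. The weight $\int S_0\,dy/S$ of the row lies between $J_i/1.007$ and $J_i/(0.993\varrho_i)$. The first row therefore has weight between 0.149 and 0.181. The other rows together have weight between 0.284 and 0.488. Hence

$$\boxed{\ 0.23<P(\Lambda<\Lambda_{\rm obs})<0.39.\ } \tag{21}$$

The observed value is well inside the central 68% interval, with no selection for galaxies. In Ref. [7] it lay near the lower edge of that interval after anthropic selection had been applied.

#### 2. Independence of the Inflationary Measure

Now let $f$ be any distribution of the kind allowed in §III C. The marginal density of $y$ is proportional to

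$$\psi(m,S)=\frac1S\int f(\hat k)\,e^{-\hat k^2m^2/2S^2}d\hat k=\frac1m\int f(Sv/m)\,e^{-v^2/2}dv.$$

The first form shows that ψ does not increase with $m$. The second shows that it does not increase with $S$. It is also homogeneous of degree $-1$. So if $m/m(0)$ and $S/S_0$ both lie in $[c_-,c_+]$, then ψ divided by its value at $y=0$ lies in $[1/c_+,1/c_-]$.

Equation (17) and the series $F=\sum b_ny^n$ give $1\le m/m(0)\le F$. We may thus take $c_+=F$.

The values of $F_0$ at the left ends of the last four rows of Table I are 1.278, 1.687, 2.455 and 5.738. Combining these with the bounds on ϱ, we may take $c_-=0.84$ for $y<0.169$ and $c_-=0.96$ elsewhere.

The weight below $y=0.169$ then lies between 0.149 and 0.202. The weight above it lies between 0.284 and 0.866. For every such $f$,

$$0.14<P(\Lambda<\Lambda_{\rm obs})<0.42. \tag{22}$$

#### 3. The Coincidence Problem

We return to $k=0$. Applying the bounds of Table I to the range $0.014<y<0.329$ gives

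$$0.40<P(0.1<\Omega_{\Lambda0}<0.9)<0.63. \tag{23}$$

The corresponding probabilities in Ref. [7], which were conditioned on the observer's age and included anthropic selection, were 23% and 35%.

We can also bound the tail. The total weight exceeds 0.434, and $S/S_0\ge0.27/(1-y)$. Therefore $P(y>y_1)<4.3(1-y_1)^2$.

Equation (6) gives $\eta_\infty-\eta_0\le\sqrt{3/\Lambda}/a_0$, with $a_0=(12/\Lambda)^{1/3}\sinh^{2/3}(\sqrt3\,t_U/2t_\Lambda)$. Using $1-y\le6(1-\eta_0/\eta_\infty)$, we find $1-y\le2.14\sinh^{-2/3}(\sqrt3\,t_U/2t_\Lambda)$. Hence

$$P(t_U/t_\Lambda>x)<20\,\sinh^{-4/3}\!\left(\sqrt3\,x/2\right). \tag{24}$$

The observed ratio is 1.4. A ratio above 10, which means $\Lambda\gtrsim50\Lambda_{\rm obs}$ at the present age, has probability below $5\times10^{-4}$. The anthropic limit near $10^3\Lambda_{\rm obs}$ is therefore irrelevant. The causal patch measure also gives an exponential tail [3], but it has no analogue of Eq. (19).

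## IV. Concluding Remarks and Possible Questions

We have extended the causal variational principle of Shaw and Barrow to inhomogeneous universes, with surface terms defined by the matter flow. The primordial fluctuations then supply the leading term in the Λ equation. They provide solutions in a flat universe, decohere those solutions, and determine their probabilities. The observed CC is typical, and the excluded curvature prediction is replaced by Eq. (19).

Several questions mark the limits of this result.

1. *"What is assumed?"* The four points of §II are postulates. Other surface terms give other Λ equations, as they do in Ref. [7], and we have not derived ours from a quantum theory of gravity. Given the postulates, Eq. (5) is exact. Section III is a first-order calculation for dust with a scale-invariant spectrum, and it neglects radiation. Existence with probability one uses scale invariance at arbitrarily short wavelengths, which is an idealization.

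2. *"Can higher orders be neglected?"* We have not proved this. Power counting suggests that they are set by the mean-square peculiar velocity and light deflection. That would correspond to an effective $\Omega_k$ of at most about $10^{-5}$, an order of magnitude below $\sigma_\Omega$. A second-order evaluation of Eq. (5) would test this estimate.

3. *"Is the result independent of the weighting μ?"* Equations (12) and (19) are. The probabilities for Λ require μ to be nearly constant over $0\le\Lambda<\Lambda_M$. Shaw and Barrow avoided this assumption by requiring a unique solution and normalizing separately in each bubble universe. They needed a distribution of e-folds and anthropic selection instead.

4. *"Does it matter that M is fixed rather than the age?"* Fixing $M$ is part of the variational principle, and the bound $\Lambda<\Lambda_M$ is a kinematic consequence of it. The ratio $t_U/GM$ depends only on $y$. If observers are distributed uniformly in $\ln M$, conditioning on $t_U$ therefore gives the same distribution for $y$. Other distributions of $M$ would change the percentiles.

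5. *"Is the sign of Λ explained?"* No. Equation (12) can also have solutions with $\Lambda<0$, and our probabilities are conditional on $\Lambda\ge0$.

6. *"How could the proposal be ruled out?"* Curvature at the level of $10^{-3}$ would exclude it. So would dark energy with $w\ne-1$. A null result for curvature would not distinguish it from ordinary inflation, but there is a further test in principle. The mean density contrast $\bar\delta(r)$ inside radius $r$, on a slice of constant $t$, is proportional to $\bar{\mathcal R}'/r$. For $k=0$, integrating Eq. (12) by parts gives

$$\int_0^1\bar\delta(\eta_0s)\,s^2\left[s\,w_y(s)-\int_s^1w_y(s_1)\,ds_1\right]ds=0.$$

   This ties the measured Λ to the matter distribution around us on gigaparsec scales. The standard model of cosmology imposes no such relation.

## Appendix A: The Scale Factor

We write

$$a=\eta^2\sum_{n\ge0}\alpha_n(\eta/\eta_\infty)^{6n}.$$

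Differentiating Eq. (6) gives $a_{,\eta\eta}=2+\frac23\Lambda a^3$. This shows that $\alpha_0=1$, that $\alpha_1=c_*/28=1.0857$, and that every $\alpha_n$ is positive. The real pole at $\eta_\infty$ is therefore a pole nearest to the origin.

Equation (6) also shows that $1/a$ is the Weierstrass function $\wp(\eta;0,-\Lambda/3)$. Its period lattice is triangular, and its zeros are the centres of the triangles [17]. The poles of $a$ are thus the points $\beta\eta_\infty$, where β runs over the Eisenstein integers not divisible by $\sqrt{-3}$. Their residues are $\pm\sqrt{3/\Lambda}$, with the minus sign at $\eta_\infty$.

Since $a$ is doubly periodic, it is bounded on a sequence of expanding contours. For $n\ge1$, Cauchy's theorem then expresses $\alpha_n$ as a sum over poles. The six nearest poles contribute equally, because $a/\eta^2$ is a function of $\eta^6$. Hence

$$\alpha_n=c_*^{-1/2}\Big[6+\sum_{|\beta|\ge2}\pm\,\beta^{-6n-3}\Big].$$

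The remaining sum is bounded by

$$\sum_{|\beta|\ge2}|\beta|^{-9}=6\cdot4^{-9/2}+12\cdot7^{-9/2}+12\cdot13^{-9/2}+\dots<0.015.$$

It follows that $1.085<\alpha_n<1.091$ for all $n\ge1$.

Squaring the series for $a$ and differentiating with respect to $y$ gives the series in Eq. (11), with

$$\frac{g_n}{n+1}=\frac{\alpha_{n+1}}{\alpha_1}+\frac1{2\alpha_1}\sum_{j=1}^n\alpha_j\alpha_{n+1-j}.$$

The first term is within 0.7% of 1. Each term of the sum, including its prefactor, is within 0.7% of $6/11$. This proves that $|\gamma_n-1|<0.007$.

## Appendix B: Statistics of $X$

### 1. Spectral Representation

By scale invariance we may set $\eta_0=1$. The spherical means have covariance

$$\langle\bar{\mathcal R}(r)\bar{\mathcal R}(r_1)\rangle=A\int_0^\infty j_0(pr)\,j_0(pr_1)\,\frac{dp}p.$$

For $\bar{\mathcal R}=j_0(pr)$, Eq. (10) gives $q=rQ(pr)$, where

$$Q(x)=\frac{2\sin x-x\cos x-{\rm Si}\,x}{x}.$$

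For a window $w$, the variance of $\int wq\,ds$ is therefore $A\int T^2dp/p$, with $T(p)=\int_0^1s\,w(s)\,Q(ps)\,ds$.

The standard Mellin transforms of the sine and cosine give

$$\int_0^\infty Q(x)\,x^{\xi-1}dx=-\frac{\xi\,\Gamma(\xi+1)\cos(\pi\xi/2)}{(1-\xi)^2}.$$

The Mellin transform of $T$ is this expression multiplied by $\int ws^{1-\xi}ds$. The integrals converge absolutely for $-2<{\rm Re}\,\xi<0$. The identity extends to ${\rm Re}\,\xi=0$ by analyticity, because $T=O(1/p)$ at large $p$. Plancherel's theorem now gives

$$\Big\langle\Big(\int_0^1 wq\,ds\Big)^2\Big\rangle=\frac A4\int_{-\infty}^\infty\mathcal W(\omega)\left|\int_0^1w\,s^{1+i\omega}ds\right|^2d\omega,\qquad \mathcal W=\frac{\omega^3\coth(\pi\omega/2)}{(1+\omega^2)^2}. \tag{B1}$$

For the window (11), each term is a beta integral, and

$$\int_0^1w_y\,s^{1+i\omega}ds=\frac1{132}\sum_nb_ny^n\prod_{j=2}^{6n+12}\frac1{1+i\omega/j}=\frac{F(y)}{132}\,\varphi(\omega)\,\phi_y(\omega).$$

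Here $b_n$ is given in Eq. (17), $F=\sum b_ny^n$, and $\varphi=\prod_{j=2}^{12}(1+i\omega/j)^{-1}$. Setting $\gamma_n=1$ in $F$ gives $F_0$. Since $1\le b_n\le2.02$, we also have $F\ge1/(1-y)$.

The remaining factor $\phi_y$ is a characteristic function, $\phi_y=\mathbb E\,e^{-i\omega Y}$. To construct $Y$, first draw $n$ with probability $\pi_n=b_ny^n/F$. Then add independent exponential variables with means $1/j$, for $13\le j\le6n+12$. The sum is empty when $n=0$.

Let $\langle\cdot\rangle_\omega$ denote the average with density proportional to $\mathcal W|\varphi|^2$. The normalizing integral is $\int\mathcal W|\varphi|^2d\omega=0.461$. Equation (B1) and its polarized form give

$$\langle X(y)X(y')\rangle=S_0^2\,F(y)F(y')\,\langle\phi_y\phi_{y'}^*\rangle_\omega,\qquad \varrho^2=\langle|\phi_y|^2\rangle_\omega\le1, \tag{B2}$$

with $S_0^2=0.461A/(4\cdot132^2)$.

### 2. Lower Bounds

Let $V$ be the variance of $Y$. The function equal to $\cos\sqrt u$ on $[0,\pi^2]$ and to $-1$ beyond is convex, and it nowhere exceeds $\cos\sqrt u$. Jensen's inequality therefore gives

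$$|\phi_y|\ge\mathbb E\cos[\omega(Y-\mathbb EY)]\ge\cos(\omega\sqrt V)\qquad\text{for }|\omega|\sqrt V\le\pi/2.$$

This is the Mandelstam–Tamm inequality [18]. With θ the step function, it follows that

$$\varrho^2\ge\left\langle\cos^2(\omega\sqrt V)\;\theta\!\left(\tfrac\pi2-|\omega|\sqrt V\right)\right\rangle_\omega. \tag{B3}$$

The right-hand side decreases with $V$, so an upper bound on $V$ is enough.

Given $n$, the variance of $Y$ is less than $\sum_{j\ge13}j^{-2}<0.08$. Its mean is $h_n=\sum_{j=13}^{6n+12}1/j$. The increments of $h_n$ are positive and less than $1/(n+2)$, which is the increment of the harmonic number $H_{n+1}$. Thus ${\rm Var}_\pi h_n\le{\rm Var}_\pi H_{n+1}$.

Next, $\pi_n\le2.02(1-y)y^n$. Hence ${\rm Var}_\pi H_{n+1}$ is at most 2.02 times the variance $v(y)$ of $H_{n+1}$ in the geometric distribution $(1-y)y^n$. The generating functions

$$\sum_jH_jy^j=-\frac{\ln(1-y)}{1-y},\qquad \sum_jH_j^2y^j=\frac{{\rm Li}_2(y)+\ln^2(1-y)}{1-y}$$

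give

$$v(y)=\frac{{\rm Li}_2(y)}y-\frac{(1-y)\ln^2(1-y)}{y^2}=\sum_{n\ge1}\left[\frac1{(n+1)^2}+\frac{2(H_n-1)}{(n+1)(n+2)}\right]y^n.$$

The coefficients are positive, so $v$ increases from 0 to $\pi^2/6$. Combining these estimates,

$$V\le0.08+2.02\,v(y). \tag{B4}$$

Evaluating Eq. (B4) at the right end of each range gives the second column of Table I. For those five values, the average in Eq. (B3) is 0.72, 0.59, 0.46, 0.28 and 0.079. Their square roots, rounded down, give the third column.

### 3. Continuity and Decorrelation

By Eq. (B1), the coefficient of $y^n$ in $X$ has root-mean-square value at most $b_nS_0\le2.02S_0$. The series therefore converges almost surely for $|y|<1$, and $X$ is continuous on $[0,1)$.

Now fix $y$ and let $y'\to1$. The integer $n$ associated with $y'$ tends to infinity in probability. So does the corresponding variable $Y'$, because $h_n\to\infty$ while its conditional variance stays bounded. We have

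$$\langle\phi_y\phi^*_{y'}\rangle_\omega=\mathbb E\,\langle\phi_y(\omega)\,e^{i\omega Y'}\rangle_\omega\longrightarrow0$$

by the Riemann–Lebesgue lemma and bounded convergence. Since $\varrho\ge0.27$, Eq. (B2) shows that the correlation coefficient of $X(y)$ and $X(y')$ tends to zero. This is the property used in §III A.
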